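\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}
\title[Entire solutions with critical phase by the maximum principle]
{Entire special Lagrangian graphs with critical phase\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of C.~Li's theorem that the special Lagrangian equation
with critical phase $(n-2)\pi/2$ has nonpolynomial entire solutions for all
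$n\ge4$. The geometric measure theory of the original proof is replaced by a
doubling estimate, obtained from one explicit barrier and the maximum principle
in a plane. The argument also covers $n=3$, and the solutions it produces have
polynomial growth.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns entire solutions of the special Lagrangian equation
\begin{equation}\label{eq:slag}
\Theta(D^2u)\coloneqq\sum_{i=1}^n\arctan\lambda_i(D^2u)=\theta .
\end{equation}
Here $\lambda_1\ge\cdots\ge\lambda_n$ denote the eigenvalues of a symmetric
matrix, and the constant $\theta$ is the phase. Harvey and Lawson~\cite{HL}
showed that the gradient graph of a solution is a calibrated, hence volume
minimizing, Lagrangian submanifold of $\C^n$. The Bernstein problem asks when an
entire solution has to be a quadratic polynomial. The answer changes at the
\emph{critical} phase $|\theta|=(n-2)\pi/2$, the threshold at which the level
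sets of $\Theta$ become convex~\cite[Lemma~2.1]{Yuan06}.

We prove the following theorem.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there is a function $u\in C^\infty(\R^n)$ which is not a
polynomial and satisfies
\begin{equation}\label{eq:critical}
\Theta(D^2u)=\frac{n-2}{2}\pi
\end{equation}
in $\R^n$. Moreover, $|u(x)|\le C(1+|x|)^K$ with $C$ and $K$ depending only on $n$.
\end{theorem}

Entire solutions of \eqref{eq:slag} are quadratic if $n=2$ and $\theta\ne0$
(Fu~\cite{Fu}), if they are convex (Yuan~\cite{Yuan02}), or if
$|\theta|>(n-2)\pi/2$ (Yuan~\cite{Yuan06}). At the critical phase the same is
true under quadratic growth (Wang--Yuan~\cite{WY}), so the exponent $K$ must
exceed $2$. For subcritical examples and further rigidity results, see
Tsai--Tsui--Wang~\cite{TTW} and the introduction of \cite{Li}.

When $n=2$, equation \eqref{eq:critical} is Laplace's equation. When $n=3$,
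Warren~\cite{Warren} found the solution
$(x_1^2+x_2^2-1)e^{x_3}+\frac14e^{-x_3}$, which grows exponentially. The
existence statement of Theorem~\ref{thm:main} for $n\ge4$ is due to
Li~\cite[Theorem~1.1]{Li}. It answered questions of Yuan and Warren, and showed
that the phase condition in \cite{Yuan06} cannot be relaxed in any dimension.

Li solves Dirichlet problems whose data are large and have the symmetries of the
cube, and rescales the solutions at the origin. The difficulty is to show that
the limit is defined on all of $\R^n$. In \cite{Li} this is done by passing to a
limit current, identifying its tangent cone at infinity, and analyzing a
multivalued Dirichlet minimizer. We keep Li's scheme, with different boundary
data. We also take from \cite{Li} the use of subharmonicity on two-planes, the
monotonicity properties \ref{M2} and \ref{M3} below, which are observed in the
proof of \cite[Lemma~3.3]{Li}, and the argument that excludes polynomials. All of
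these are proved here. What is new is a direct growth estimate for the Dirichlet
solutions, Proposition~\ref{prop:growth}, which makes currents, cones and
multivalued functions unnecessary. Apart from classical elliptic theory, we use
only the solvability of the Dirichlet problem and the interior estimates for
\eqref{eq:critical}, on which \cite{Li} relies as well.

The idea is as follows. The graph of a Dirichlet solution $u$ has a valley along
each coordinate half-axis. Let $N(t)$ be, up to a quadratic term, the depth of
the valley at $te_1$. A barrier shows that the valley cannot be narrow: for a
fixed $\eps>0$, the value of $u$ at $te_1+\eps te_2$ is at most $CN(t)$. This
point is farther from the origin than $te_1$. Since $u$ decreases along circles
toward the axis, the bound therefore spreads to a planar disc centered at
$te_1$, with radius comparable to $t$. On that disc $u$ is subharmonic, so the
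valley cannot deepen abruptly, and $N((1+\delta)t)\le CN(t)$. The same barrier,
centered at the origin, bounds $|u|$ in terms of $N$.

Section~\ref{sec:ball} constructs the Dirichlet solutions and proves their
monotonicity. Section~\ref{sec:growth} contains the growth estimate. In
Section~\ref{sec:proof} we rescale, pass to the limit, and check that the limit
is not a polynomial.

\section{Monotone solutions in a ball}\label{sec:ball}

From now on $n\ge3$, a \emph{solution} is a smooth solution of
\eqref{eq:critical}, and $C,C_1,C_2,\ldots$ are positive constants depending
only on $n$. We write $B_R=\{|x|<R\}$, $\|x\|_\infty=\max_i|x_i|$ and
$x=(x_1,x')=(x_1,x_2,x'')$. The symmetry group of the cube, which permutes the
coordinates and changes their signs, is denoted by $G$. Put
\[
c\coloneqq\cot\frac\pi n,\qquad q(x)\coloneqq\frac c2|x|^2,
\]
so that $q$ is a solution. We also fix the constants
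\[
\gamma\coloneqq\frac{n-2}{n-1},\qquad d\coloneqq8^{1-n},\qquad
\eps\coloneqq d^2,\qquad \rho\coloneqq\sqrt{1+\eps^2}.
\]
Since $d^\gamma=8d$ and $\eps^\gamma=64d^2\le d$, they satisfy
\begin{equation}\label{eq:constants}
d^\gamma-4d-\eps^\gamma\ge3d.
\end{equation}

Let $u\in C^0(\overline B_R)$ be a $G$-invariant solution in $B_R$ with
$u(0)=0$, and let $w(t,s)\coloneqq u(te_1+se_2)$. We call $u$ \emph{monotone}
if the following hold at all points where the functions are defined.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} $u(x)\ge w(x_1,|x'|)$.
\item\label{M2} $w(r\cos\vartheta,r\sin\vartheta)$ is nondecreasing in
$\vartheta\in[0,\pi/4]$.
\item\label{M3} $w(t,s)\ge w(t,0)$ for $0\le s\le t$.
\end{enumerate}

The Dirichlet problem for \eqref{eq:critical} in a ball, with continuous data,
has a unique solution that is $C^3$ inside and continuous up to the
boundary~\cite[Corollary~1.1]{BMS}. It is smooth inside by Schauder theory. For
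$A>0$, let $v_A$ be the solution in $B_1$ with
\begin{equation}\label{eq:data}
v_A=g_A\quad\text{on }\partial B_1,\qquad
g_A(x)\coloneqq-A\max\bigl\{\|x\|_\infty-\rho^{-1},\,0\bigr\}.
\end{equation}
The aim of this section is the next statement.

\begin{proposition}\label{prop:monotone}
For every $A>0$, the function $v_A-v_A(0)$ is a monotone solution in $B_1$.
\end{proposition}

We first record the standard properties of the equation. The second lemma is
needed only in Section~\ref{sec:proof}.

\begin{lemma}\label{lem:basic}
Let $u$ be a solution in a bounded open set $\Omega$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $u,v\in C^0(\overline\Omega)\cap C^2(\Omega)$,
$\Theta(D^2v)\ge(n-2)\pi/2$ in $\Omega$, and $v\le u$ on $\partial\Omega$.
Then $v\le u$ in $\Omega$.
\item The restriction of $u$ to any affine two-plane has positive Laplacian.
In particular, $\Delta u>0$.
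\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\eta>0$. At an interior maximum of $v+\eta|x|^2-u$ we would have
$D^2v<D^2u$, and so $\Theta(D^2v)<\Theta(D^2u)$. Hence the maximum is on
$\partial\Omega$, and we let $\eta\to0$.

(ii) Each $\arctan\lambda_i$ is less than $\pi/2$, so \eqref{eq:critical}
forces $\arctan\lambda_{n-1}+\arctan\lambda_n>0$, that is,
$\lambda_{n-1}+\lambda_n>0$. This sum is the least trace of $D^2u$ on a two-plane.
\end{proof}

\begin{lemma}\label{lem:compact}
A uniformly bounded family of solutions in $B_{2r}$ is bounded in
$C^k(\overline B_r)$ for every $k$.
\end{lemma}
\begin{proof}
A solution in a neighborhood of $\overline B_1$ satisfies
\[
|Du(0)|\le C\bigl(1+(\osc_{B_1}u)^2\bigr),\qquad
|D^2u(0)|\le C\exp\bigl(C\sup\nolimits_{B_1}|Du|^{2n-2}\bigr),
\]
by \cite[Theorem~1.1]{BMS} (see also \cite{WarrenYuan}) and
\cite[Theorem~1.1]{WY}, respectively. After translation and scaling, these bound
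the Hessians of the family on compact subsets of $B_{2r}$. Define $F(M)\in\R$ by
$\Theta(M-F(M)I)=(n-2)\pi/2$, so that the equation reads $F(D^2u)=0$. The
operator $F$ is smooth and uniformly elliptic on bounded sets. It is concave
because $\{\Theta\ge(n-2)\pi/2\}$ is convex~\cite[Lemma~2.1]{Yuan06}. The
Evans--Krylov and Schauder estimates~\cite[Chapters~17 and~6]{GT} now give the
higher bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:monotone}]
We use Alexandrov's reflection method. Write $v=v_A$ and $g=g_A$. By
uniqueness, $v$ is $G$-invariant.

\emph{Proof of \ref{M1} and \ref{M2}.}
Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. For
$0\le\alpha\le\pi/4$, consider the two solutions
\[
v^\pm(r,\vartheta,x'')\coloneqq v(r,\vartheta\pm\alpha,x'')
\qquad\text{in }W\coloneqq B_1\cap\{0<x_2<x_1\}.
\]
They agree on the flat faces $\vartheta=0$ and $\vartheta=\pi/4$, because $v$ is
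even in $\vartheta$ about both values. For fixed $r$ and $x''$, the function $g$
is a nonincreasing function of $\max\{|\cos\vartheta|,|\sin\vartheta|\}$, and
therefore of $\cos4\vartheta$. Since
\[
\cos4(\vartheta-\alpha)-\cos4(\vartheta+\alpha)=2\sin4\vartheta\,\sin4\alpha\ge0
\qquad\text{for }0\le\vartheta\le\pi/4,
\]
we have $v^-\le v^+$ on the spherical face. By Lemma~\ref{lem:basic}(i),
$v^-\le v^+$ in $\overline W$. As $\alpha$ is arbitrary,
$v(r,\vartheta,x'')$ is nondecreasing in $\vartheta\in[0,\pi/4]$. The case
$x''=0$ is \ref{M2}.

By symmetry it follows that, on a circle where $x_i^2+x_j^2$ and the remaining
coordinates are fixed, $v$ is least where $x_ix_j=0$ and greatest where
$|x_i|=|x_j|$. In particular, replacing $(x_2,x_j)$ by
$((x_2^2+x_j^2)^{1/2},0)$ does not increase $v$. Doing so for $j=3,\ldots,n$
gives \ref{M1}. Moreover, Lemma~\ref{lem:basic}(ii) and the maximum principle in
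a disc give
\begin{equation}\label{eq:disc}
v(y_1,y_2,x'')\le v(t,t,x'')
\qquad\text{if }y_1^2+y_2^2\le2t^2\le1-|x''|^2.
\end{equation}

\emph{Proof of \ref{M3}.}
The function $g$ is a minimum of affine functions and $v$ is subharmonic, so
$v\le g$ in $\overline B_1$. For $\mu>0$ set
\[
x^\mu\coloneqq(x_1,2\mu-x_2,x''),\qquad W_\mu\coloneqq B_1\cap\{\mu<x_2<x_1\}.
\]
On $\overline{W_\mu}$ we have $|2\mu-x_2|\le x_2\le x_1$, and hence
$|x^\mu|\le|x|$ and $\|x^\mu\|_\infty=\|x\|_\infty$. We claim that
$v(x^\mu)\le v(x)$ on $\partial W_\mu$. Where $x_2=\mu$, this is an equality.
Where $x_2=x_1$, it follows from \eqref{eq:disc}. Where $|x|=1$, we have
$v(x^\mu)\le g(x^\mu)=g(x)=v(x)$. By Lemma~\ref{lem:basic}(i) the inequality
holds throughout $W_\mu$. Taking $x=te_1+se_2$ and $\mu=s/2$ gives \ref{M3} for
$0<s<t$ and $t^2+s^2<1$, and the other cases follow by continuity.
\end{proof}

\section{The growth estimate}\label{sec:growth}

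Let $u$ be a monotone solution in $B_R$, and define
\[
N(t)\coloneqq t^2+\max_{\overline B_t}\,(q-u),\qquad 0<t\le R.
\]
This function is continuous and increasing. By Lemma~\ref{lem:basic}(i) the
maximum is attained on $\partial B_t$, and by \ref{M1}, \ref{M2} and symmetry it
is attained at $te_1$. It is nonnegative because $u(0)=0$. Therefore
\begin{equation}\label{eq:N}
N(t)=t^2+q(te_1)-u(te_1)\ge t^2,\qquad u(te_1)\le q(te_1),\qquad
u\ge-N(t)\quad\text{in }\overline B_t.
\end{equation}
For $\tau>0$, the function $\tau^{-2}u(\tau x)$ is a monotone solution in
$B_{R/\tau}$, and its associated function is $\tau^{-2}N(\tau t)$.

The following estimates are the core of the paper.

\begin{proposition}\label{prop:growth}
There are positive constants $C$ and $K$, depending only on $n$, such that every
monotone solution $u$ in $B_R$ satisfies
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w(t,\eps t)\le CN(t)$ for $0<t\le R/\rho$;
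\item $|u|\le CN(t)$ in $B_{\eps t/(2n)}$ for $0<t\le R/2$;
\item $N(t)\le C(t/s)^KN(s)$ for $0<s\le t\le R/\rho$.
\end{enumerate}
\end{proposition}

The proof rests on two lemmas. The barrier in the first is built from
$|x|^\gamma$, the fundamental solution of the $(n-1)$-Hessian operator (see
Trudinger--Wang~\cite{TW}). A different barrier along the axis appears in
\cite[Lemma~2.4]{Li}, where it controls a normal derivative on the boundary.

\begin{lemma}\label{lem:barrier}
For $\kappa\ge0$ and $y\in\R^n$, we have
$\Theta\bigl(D^2(q+\kappa|x-y|^\gamma)\bigr)\ge(n-2)\pi/2$ at every $x\ne y$.
\end{lemma}
\begin{proof}
Let $m=n-1$ and $\xi=\kappa\gamma|x-y|^{\gamma-2}\ge0$. The eigenvalues of the
Hessian are $c+\xi$, with multiplicity $m$, and $c-\xi/m$. The phase is thus
\[
f(\xi)=m\arctan(c+\xi)+\arctan(c-\xi/m),
\]
and $f(0)=f(+\infty)=(n-2)\pi/2$. The derivative
\[
f'(\xi)=\frac m{1+(c+\xi)^2}-\frac m{m^2+(mc-\xi)^2}
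\]
has the sign of $(m^2-1)(1+c^2)-2(m+1)c\,\xi$. So $f$ first increases and then
decreases on $[0,\infty)$, and $f\ge(n-2)\pi/2$ there.
\end{proof}

For $y\in\{0,e_1\}$, define
\[
\psi_y(x)\coloneqq|x-y|^\gamma-4|x_1-y_1|-\eps^\gamma
\qquad\text{on the closure of}\qquad
V\coloneqq\{x:|x'|<x_1<1\}.
\]

\begin{lemma}\label{lem:height}
Let $u$ be a monotone solution in $B_R$, where $R\ge1$, and let $y\in\{0,e_1\}$.
Let $\Omega\subset V\cap B_R$ be an open set containing a point $z$ of the
$x_1$-axis with $|z-y|=d$. If $h\in\R$ and $u\ge h$ on
$\partial\Omega\cap\{\psi_y>0\}$, then $h\le CN(1)$.
\end{lemma}
\begin{proof}
We may assume that $h>0$. On $\overline\Omega$ we have $q\le c$ and
$\psi_y\le2$. By \ref{M1}, \ref{M3} and \eqref{eq:N}, we also have
\[
u(x)\ge w(x_1,|x'|)\ge w(x_1,0)\ge-N(1)\qquad\text{on }\overline\Omega.
\]
Consider
\[
\underline u\coloneqq q-c-N(1)+\frac h2\,\psi_y.
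\]
At points of $\partial\Omega$ where $\psi_y\le0$ we have
$\underline u\le-N(1)\le u$. At the other points of $\partial\Omega$ we have
$\underline u\le h\le u$. Since $y\notin V$ and $|x_1-y_1|$ is affine on $V$,
Lemmas~\ref{lem:barrier} and~\ref{lem:basic}(i) give $\underline u\le u$ in
$\Omega$. Now $u(z)\le q(z)$ by \eqref{eq:N}, and $\psi_y(z)\ge3d$ by
\eqref{eq:constants}. Hence $\frac32dh\le c+N(1)$, and the lemma follows
because $N(1)\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
(i) By scaling we may take $t=1$ and $R\ge\rho$. Let
\[
y=e_1,\qquad \Omega=B_\rho\cap\{\tfrac34<x_1<1\}.
\]
On $\overline\Omega$ we have $|x'|^2\le\rho^2-\frac9{16}<\frac9{16}$. Thus
$\Omega\subset V$, and clearly $(1-d)e_1\in\Omega$. On the face $x_1=1$ we have
$|x-e_1|\le\eps$, and on the face $x_1=\frac34$ we have
$|x-e_1|\le1=4|x_1-1|$. So $\psi_y\le0$ on both faces. On the rest of
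$\partial\Omega$ we have $|x|=\rho$ and $\eps\le|x'|\le x_1\le1$, and there
\ref{M1} and \ref{M2} give
\[
u(x)\ge w(x_1,|x'|)\ge w(1,\eps).
\]
Lemma~\ref{lem:height} with $h=w(1,\eps)$ proves (i), with a constant that we
call $C_1$.

(ii) Again take $t=1$, so that $R\ge2$. By \ref{M2}, symmetry and
Lemma~\ref{lem:basic}(ii), the maximum of $w$ over the disc of radius
$\sqrt2\,s$ centered at the origin is $w(s,s)$. In particular, $w(s,s)$ is
nondecreasing for $s\ge0$. Let
\[
y=0,\qquad\Omega=V,\qquad h=w(\eps/2,\eps/2).
\]
On the face $x_1=1$ we have $\psi_y\le\sqrt2-4<0$. On the lateral boundary
$|x'|=x_1$, the inequality $\psi_y>0$ implies $|x|>\eps$. Then $x_1>\eps/2$, and
\ref{M1} gives $u(x)\ge w(x_1,x_1)\ge h$. Hence $h\le CN(1)$ by
Lemma~\ref{lem:height}.

Next, consider the polytope $P=\{x:\sum_i|x_i|\le\eps/2\}$, which contains
$B_{\eps/(2n)}$. By Lemma~\ref{lem:basic}(ii), the maximum of $u$ over $P$ is
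not attained in the interior of $P$, nor in the relative interior of a face of
dimension at least two. It is therefore attained on a closed edge. Every edge
lies in a coordinate two-plane, within distance $\eps/2$ of the origin. By
symmetry, $\max_Pu\le h\le CN(1)$. The lower bound for $u$ is in \eqref{eq:N}.

(iii) Let $\delta=(\rho-1)/3$. We first prove the doubling estimate
\begin{equation}\label{eq:doubling}
N\bigl((1+\delta)t\bigr)\le C_2N(t)\qquad\text{for }0<t\le R/\rho.
\end{equation}
As before, take $t=1$ and $R\ge\rho$. Consider the planar sector
\[
S=\{(x_1,x_2):|x_2|\le\eps x_1,\ x_1^2+x_2^2\le\rho^2\}.
\]
At a point of $S$ at distance $\rho s$ from the origin, where $0<s\le1$,
property \ref{M2} and part (i) give $w\le w(s,\eps s)\le C_1N(1)$. Since
$3\delta=\rho-1\le\eps^2/2$, the open disc $D$ with center $(1,0)$ and radius
$3\delta$ lies in $S$. Let $J\subset D$ be the segment
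$[1+\delta,1+2\delta]\times\{0\}$. Using \eqref{eq:N} on $J$, we have
\[
w\le C_1N(1)\quad\text{on }\overline D,\qquad
w\le C_3-N(1+\delta)\quad\text{on }J,
\]
where $C_3=(1+c/2)\rho^2$.

We now argue as in the classical two-constants theorem. Let
$\omega\in C^0(\overline D)$ be harmonic in $D\setminus J$, equal to $1$ on $J$
and to $0$ on $\partial D$. It exists because every boundary point of
$D\setminus J$ lies on a circle or a segment in the boundary, and so is regular.
The number $\omega_0=\omega(1,0)\in(0,1)$ depends only on $n$. As $w$ is
subharmonic by Lemma~\ref{lem:basic}(ii), the maximum principle in
$D\setminus J$ yields
\[
-N(1)\le w(1,0)\le(1-\omega_0)C_1N(1)+\omega_0\bigl(C_3-N(1+\delta)\bigr).
\]
Since $N(1)\ge1$, this is \eqref{eq:doubling} with
$C_2=(1+C_1+C_3)/\omega_0>1$.

Finally, let $0<s\le t\le R/\rho$, and let $k\ge1$ be the least integer with
$(1+\delta)^ks\ge t$. Applying \eqref{eq:doubling} $k$ times gives
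$N(t)\le C_2^kN(s)\le C_2(t/s)^KN(s)$, where $K=\log C_2/\log(1+\delta)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_A$ be the function $N$ of the monotone solution $v_A-v_A(0)$ from
Proposition~\ref{prop:monotone}.

\emph{Step 1. For large $A$ there is $\tau_A\in(0,1/\rho)$ with
$N_A(\tau_A)=2\tau_A^2$, and $\tau_A\to0$ as $A\to\infty$.}

The mean of $g_A$ over $\partial B_1$ is $-\beta A$, where $\beta>0$ depends
only on $n$. As $v_A$ is subharmonic, $v_A(0)\le-\beta A$. On the other hand,
the point $p=(e_1+\eps e_2)/\rho$ lies on $\partial B_1$, and $v_A(p)=0$ by
\eqref{eq:data}. Proposition~\ref{prop:growth}(i) with $t=1/\rho$ therefore gives
\begin{equation}\label{eq:large}
\beta A\le v_A(p)-v_A(0)\le CN_A(1/\rho).
\end{equation}

By $G$-invariance, $Dv_A(0)=0$ and $D^2v_A(0)$ is a multiple of the identity.
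The equation then forces $D^2v_A(0)=cI$. So $N_A(t)/t^2\to1$ as $t\to0$, whereas
\eqref{eq:large} shows that $N_A(t)/t^2>2$ at $t=1/\rho$ when $A$ is large. The
intermediate value theorem provides $\tau_A$. From \eqref{eq:large} and
Proposition~\ref{prop:growth}(iii) we obtain
\[
A\le C\tau_A^{-K}N_A(\tau_A)\le2C\tau_A^{-K}.
\]
Hence $\tau_A\to0$ as $A\to\infty$.

\emph{Step 2. The rescaled solutions subconverge to an entire solution.}

The function
\[
u_A(x)\coloneqq\tau_A^{-2}\bigl(v_A(\tau_Ax)-v_A(0)\bigr)
\]
is a monotone solution in $B_{1/\tau_A}$ with $N(1)=2$. By \eqref{eq:N}, this
means that $u_A(e_1)=c/2-1$. Fix $r\ge1$ and put $t=2nr/\eps$. As soon as
$1/\tau_A\ge2t$, parts (ii) and (iii) of Proposition~\ref{prop:growth} give
\[
\sup_{B_r}|u_A|\le CN(t)\le Cr^K .
\]
By Lemma~\ref{lem:compact} and a diagonal argument, there is a sequence
$A_j\to\infty$ such that $u_{A_j}$ converges in $C^\infty_{\mathrm{loc}}(\R^n)$.
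The limit $u$ is a $G$-invariant entire solution with $|u(x)|\le C(1+|x|)^K$ and
\begin{equation}\label{eq:normalization}
u(0)=0,\qquad Du(0)=0,\qquad D^2u(0)=cI,\qquad u(e_1)=\frac c2-1.
\end{equation}

\emph{Step 3. The limit is not a polynomial.}

Here we follow \cite[Section~4, Step~3]{Li}. By symmetry,
$D^2u(te_1)=\diag(a(t),b(t),\ldots,b(t))$, and $b>0$ by
Lemma~\ref{lem:basic}(ii). With $\arccot=\pi/2-\arctan$, equation
\eqref{eq:critical} on the axis becomes $\arccot a+(n-1)\arccot b=\pi$. Thus
\begin{equation}\label{eq:axis}
a=-\cot\bigl((n-1)\arccot b\bigr).
\end{equation}
Suppose that $u$ is a polynomial, so that $a$ and $b$ are polynomials too. If
$b$ is not constant, then $b(t)\to+\infty$ as $t\to\infty$, and \eqref{eq:axis}
gives $a+b/(n-1)=O(1/b)\to0$. The polynomial $a+b/(n-1)$ then vanishes
identically, which is impossible since $a(0)=b(0)=c>0$. So $b$ is constant, and
by \eqref{eq:axis} so is $a$. It follows that $u(te_1)=ct^2/2$, contrary to
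\eqref{eq:normalization}.
\end{proof}

\section*{On the use of AI}
This paper, including its proofs, was produced by a large language model. It has
not been refereed.

\end{document}
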